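\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathbb F}
\newcommand{\bl}{\mathbf l}
\newcommand{\bL}{\mathbf L}
\newcommand{\bs}{\mathbf s}
\newcommand{\hh}{\mathfrak h}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}

\title{Compact Brownian surfaces from the sphere and the disk:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Take a uniform bipartite quadrangulation of a fixed compact orientable surface, with $n$ faces and boundary lengths of order at most $\sqrt n$. Bettinelli and Miermont proved that, once rescaled and equipped with its boundary marks and its area and boundary measures, it converges to a Brownian surface for the Gromov--Hausdorff--Prokhorov topology. We give a short proof of this theorem in full generality.

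Like the original proof, ours starts from the known cases of the sphere and the disk. We read these as saying that distances are nearly achieved by paths made of boundedly many successor chains. A finite deterministic argument shows that this property is local, and a counting argument then carries it to every surface. We use no scaling limit of pieces, no gluing of continuum spaces, no noncompact surface, and no information on the topology of the limits.
\end{abstract}

\section{Introduction}

\subsection{Context}

\paragraph{The sphere and the disk.}
Chassaing and Schaeffer \cite{CS} showed that distances in a uniform plane quadrangulation with $n$ faces are of order $n^{1/4}$. A candidate for the scaling limit, now called the Brownian sphere, was built from the Brownian snake in \cite{MM,LG07}. The convergence was proved independently by Le~Gall \cite{LG13} and by Miermont \cite{Mie}. Bettinelli and Miermont \cite{BM17} then treated plane quadrangulations with one boundary of length of order $\sqrt n$, whose limit is the Brownian disk.

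\paragraph{General surfaces.}
In higher genus, or with several boundaries, convergence along subsequences is due to Bettinelli \cite{Bet10,Bet16}. The uniqueness of the limit is the main theorem of the memoir \cite{BM26}, which contains the only proof we know of. (For a different construction of the annulus, see \cite{LGMD}.)

The memoir cuts the map along geodesics into composite slices and quadrilaterals. It proves a scaling limit for both kinds of pieces and shows that gluing commutes with limits. The convergence of the pieces is the long part. It goes through the Brownian half-plane and plane, and through couplings of these with compact surfaces. For quadrilaterals, it also requires identifying the points at distance zero and the topology of the limit. Our purpose is to show that the main theorem needs none of these steps.

\subsection{Maps and metric spaces}

Maps are drawn on closed connected oriented surfaces and considered up to orientation-preserving homeomorphisms. A map is \emph{rooted} if one of its half-edges is distinguished.

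Let $\bl=(l^1,\dots,l^k)\in\Z_{\ge0}^k$ and $\|\bl\|=\sum_i l^i$. A \emph{quadrangulation with holes} of half-perimeters $\bl$ is a bipartite map with distinct distinguished elements $\hh_1,\dots,\hh_k$, all of whose nondistinguished faces have degree $4$. The hole $\hh_i$ is a face of degree $2l^i$ if $l^i\ge1$, and a vertex if $l^i=0$. Faces and vertices that are not holes are \emph{internal}. In genus $g$ with $n$ internal faces, there are $2n+\|\bl\|$ edges and $n+\|\bl\|+2-2g-k$ internal vertices.

For such a map $Q$, let $d$ be the graph distance and $\mu$ the counting measure on the vertex set $V(Q)$. Let $V(\hh_i)$ be the set of vertices incident to $\hh_i$, and let $\nu^i$ give each of them one unit of mass per corner of $\hh_i$. If $\hh_i$ is a vertex, we take $V(\hh_i)=\{\hh_i\}$ and $\nu^i=\delta_{\hh_i}$. Throughout the paper,
\[
\sigma=\sqrt{2n},\qquad \rho=(8n/9)^{1/4},\qquad
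\Omega_n(Q)=\Big(V(Q),\ \frac d\rho,\ (V(\hh_i))_{i\le k},\ \frac\mu n,\ \Big(\frac{\nu^i}{2\sigma}\Big)_{i\le k}\Big).
\]
This is a compact metric space with $k$ marks (nonempty compact subsets) and $k+1$ finite measures. To compare two such objects, embed them isometrically in a common space. Take the largest of the Hausdorff distances between the spaces and between corresponding marks, and of the Prokhorov distances between corresponding measures. The infimum over embeddings is the \emph{Gromov--Hausdorff--Prokhorov} (GHP) distance.

\subsection{The main convergence result}

\begin{thm}[{\cite[Theorem 1.1]{BM26}}]\label{main}
Let $g,k\ge0$ and $\bL\in[0,\infty)^k$. There is a random $k$-marked, $(k+1)$-measured compact metric space $\mathsf S^{[g]}_{\bL}$ with the following property. Let $\bl_n\in\Z_{\ge0}^k$ satisfy $\bl_n/\sqrt{2n}\to\bL$. Let $Q_n$ be uniform among rooted genus $g$ quadrangulations with $n$ internal faces and holes of half-perimeters $\bl_n$. Then
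\[
\Omega_n(Q_n)\xrightarrow[n\to\infty]{(d)}\mathsf S^{[g]}_{\bL}
\]
for the GHP topology.
\end{thm}

We call the hole $\hh_i$ \emph{large} if $L^i>0$ and \emph{small} otherwise. We may and do assume that $2g+k\ge2$. Indeed, if we add two vertex holes and then forget them, the uniform law is preserved, because the number of internal vertices is fixed. Moreover, forgetting marks and measures is continuous.

\paragraph{Method of proof.}
The edges of $Q_n$ join the corners of a labeled map to their successors. Call the labeled map \emph{tame} if every distance is achieved, up to an error $\eps\rho$, by a concatenation of at most $K(\eps)$ successor chains. Once the encoding processes converge, tameness is equivalent to convergence of the distances to the usual candidate $D^*$. So the planar theorems say that uniform labeled trees and forests are tame.

The labeled map of $Q_n$ is essentially covered by a bounded number of subtrees, its \emph{pieces}. By counting, each piece is very likely to occur in some tame planar labeled map. The key step, Proposition~\ref{local}, shows deterministically that this forces tameness.

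The obstacle is that the planar map may have shortcuts which leave the piece. We measure closeness to the sides of a piece by paths with few successor chains, rather than by graph distance. From a point that is far from the sides in this sense, no short path with few chains can leave the piece. From a point that is close, we reach a side and travel along it, with an error that is paid only once per side.

\paragraph{Relation to earlier work.}
Besides classical random walk estimates, we use three results: the bijection of Section~\ref{sec:bij}, the invariance principle for labeled forests, and the planar Theorem~\ref{planar}. All three are also inputs of \cite{BM26}, and we use no statement proved there.

Several ideas are borrowed. Cutting along successor geodesics goes back to \cite{BG,LG13}, and comparing a piece locally with a planar map to \cite{LG13,BM17}. Our pieces are, up to their end trees, the objects that encode the slices and quadrilaterals of \cite{BM26}. The absolute continuity of half a piece and the description of the limit by $D^*$ also appear there. Cutting a geodesic at its first and last visits to exceptional sets is used in \cite[Section~2.3]{Mie}. The decomposition along schemes comes from \cite{CMS}, and our appendix streamlines computations of \cite{Bet10,Bet16} and \cite[Appendix~B]{BM26}. The new ingredients are Proposition~\ref{local} and the direct comparison with finite planar maps that it permits. We do not recover the scaling limits of slices and quadrilaterals, which are separate results of \cite{BM26}.

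\subsection{Organization of the paper}

Section~\ref{sec:enc} presents the encoding and reformulates the convergence of distances as tameness. Section~\ref{sec:loc} shows that tameness is local and proves Theorem~\ref{main}. It uses an estimate on pieces, proved in Section~\ref{sec:comp}, and the convergence of the encoding, proved in Appendix~\ref{app}.

\section{Encoding by labeled maps}\label{sec:enc}

\subsection{The bijection}\label{sec:bij}

A \emph{labeled map} $M$ with parameters $(g,n,\bl)$ is a genus $g$ map with $n+\|\bl\|$ edges, one internal face $f_*$, and distinct holes $\hh_1,\dots,\hh_k$. Here $\hh_i$ is a face of degree $l^i$, or a vertex if $l^i=0$. Every edge is required to have at least one side in $f_*$. So there are $n$ \emph{inner} edges, with both sides in $f_*$, and $\|\bl\|$ \emph{boundary} edges.

We index the $N=2n+\|\bl\|$ corners of $f_*$ in contour order by integers modulo $N$, and write $v_i$ for the vertex of corner $i$. The vertices carry integer labels $\lambda$, defined up to an additive constant. The sequence $\Lambda(i)=\lambda(v_i)$ must satisfy $\Lambda(i+1)\ge\Lambda(i)-1$ for all $i$.

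Add in $f_*$ a vertex $v_*$ with label $\min\Lambda-1$. The \emph{successor} of a corner $i$ is the first corner after $i$ with label $\Lambda(i)-1$, or $v_*$ if there is none. Draw an arc from each corner to its successor and erase the edges of $M$. Call the result $Q(M)$.

The mapping $M\mapsto(Q(M),v_*)$ is a bijection onto genus $g$ quadrangulations with $n$ internal faces, holes of half-perimeters $\bl$, and a distinguished internal vertex. It preserves automorphism groups. This is the Bouttier--Di~Francesco--Guitter bijection \cite{BDG} in genus $g$, with each hole of the mobile drawn as a polygon; see \cite{CMS}, \cite[Section~3]{Cha} and \cite[Section~3.1]{Bet16}. We use two features of the construction.
\begin{itemize}
\item[(B1)] Labels change by exactly $1$ along arcs, so $d(u,v)\ge|\lambda(u)-\lambda(v)|$.
\item[(B2)] The boundary of a face $\hh_i$ of $Q(M)$ visits the vertices of the face $\hh_i$ of $M$ in their cyclic order. If the contour of $f_*$ follows an edge of this hole from $u$ to $u'$, the corresponding stretch of the boundary in $Q(M)$ has $\lambda(u')-\lambda(u)+2$ edges.
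\end{itemize}
Since the numbers of edges and of internal vertices of $Q_n$ are fixed, we may take $Q_n=Q(M_n)$, where $M_n$ is a labeled map chosen with probability proportional to $1/|\Aut(M_n)|$.

\subsection{Paths with few segments}

A \emph{segment} is a path of $Q(M)$ that follows a corner, its successor, the successor of the latter, and so on for some number of steps, or the reverse of such a path. Let $d^K(u,v)$ be the least length of a path from $u$ to $v$ made of at most $K$ segments. Then
\[
d\le d^K,\qquad d^{K+K'}(u,w)\le d^K(u,v)+d^{K'}(v,w),\qquad d^1(u,v_*)=d(u,v_*).
\]
Let $[i,j]$ be an interval of the contour. The successor chains issued from $i$ and $j$ both pass through the first corner after $j$ with label $\min_{[i,j]}\Lambda-1$, or else they meet at $v_*$. This gives the classical bound
\begin{equation}\label{wedge}
d^2(v_i,v_j)\le\Lambda(i)+\Lambda(j)-2\min_{[i,j]}\Lambda+2 .
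\end{equation}

\begin{defn}
A labeled map is \emph{$(K,\eta)$-tame} if $d^K\le d+\eta$ on all pairs of vertices of $Q(M)$. A sequence $(M_n)$ of random labeled maps is \emph{tame} if, for every $\eps>0$,
\[
\lim_{K\to\infty}\limsup_{n\to\infty}\P\big(M_n\text{ is not $(K,\eps\rho)$-tame}\big)=0 .
\]
\end{defn}

\subsection{Schemes and configurations}

A \emph{scheme} is a rooted genus $g$ map with faces $f_*,\hh_1,\dots,\hh_k$, in which all vertices have degree $3$ and every edge has a side in $f_*$. Its holes are thus bounded by disjoint simple cycles. Its edge set $E$ has $6g+3k-3$ elements, and splits into the set $I$ of inner edges and the set $B$ of boundary edges. For each scheme we fix a corner of $f_*$ at which the contour starts.

For a family of lengths $\ell=(\ell_e)_{e\in E}$, the length of the contour is $|\ell|=2\sum_{e\in I}\ell_e+\sum_{e\in B}\ell_e$. A \emph{configuration} consists of the following data.
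\begin{itemize}
\item A scheme $\bs$, and integers $\ell_e\ge0$ that add up to $l_n^i$ around each hole $\hh_i$.
\item For each edge $e$, a sequence of $\ell_e$ label increments. These lie in $\{-1,0,1\}$ if $e\in I$, and are at least $-1$ in the contour direction if $e\in B$. They must add up to zero along every cycle of $\bs$.
\item A forest of $|\ell|$ rooted plane trees with $n-\sum_{e\in I}\ell_e$ edges in total, with root labels $0$ and label increments in $\{-1,0,1\}$ along edges.
\end{itemize}
An edge of $\bs$ is \emph{long} unless it bounds a small hole. A configuration is \emph{regular} if every small hole is bounded by a single loop and every long edge has positive length.

A regular configuration defines a labeled map. Replace each edge $e$ by a path of $\ell_e$ edges, a loop of length $0$ becoming a vertex hole. The result is the \emph{core}, whose contour visits vertices $u_0,u_1,\dots,u_{|\ell|}=u_0$. For $0\le y<|\ell|$, graft tree number $y$ in the corner at $u_y$, and add $\lambda(u_y)$ to its labels. We normalize labels by $\lambda(u_0)=0$.

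Let $C(i)$ be the height of corner $i$ in its tree minus the number of that tree. Then $C$ has steps $\pm1$, starts at $0$, and first hits $-|\ell|$ at time $N$. For a function $f$ and $s\le t$, write
\[
\underline f(t)=\min_{[0,t]}f,\qquad d_f(s,t)=d_f(t,s)=f(s)+f(t)-2\min_{[s,t]}f .
\]
For $0\le i,j\le N$, we have $v_i=v_j$ if and only if
\begin{equation}\label{same}
d_C(i,j)=0,\qquad\text{or}\qquad C(i)=\underline C(i),\quad C(j)=\underline C(j),\quad u_{-C(i)}=u_{-C(j)} .
\end{equation}

\subsection{Scaling limits of the encodings}

We interpolate $C$ and $\Lambda$ linearly and set, for $s,t\in[0,1]$,
\[
C_{(n)}(t)=\frac{C(Nt)}\sigma,\qquad \Lambda_{(n)}(t)=\frac{\Lambda(Nt)}\rho,\qquad
D_n(s,t)=\frac{d(v_{\lfloor Ns\rfloor},v_{\lfloor Nt\rfloor})}\rho .
\]
We define $D_n^K$ in the same way from $d^K$. Functions are compared in the uniform norm. The following is proved in Appendix~\ref{app}.

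\begin{prp}\label{enc}
The total variation distance between $M_n$ and the labeled map of a uniform regular configuration tends to $0$. For the latter,
\[
\big(\bs_n,\ \ell_n/\sigma,\ C_{(n)},\ \Lambda_{(n)}\big)\xrightarrow[n\to\infty]{(d)}(\bs,x,X,W),
\]
where the law of the limit depends only on $g$ and $\bL$. Almost surely, $x_e>0$ for every long edge, and $W$ is continuous with $W_0=W_1$. Given $(\bs,x)$, the process $X$ is a Brownian first-passage bridge from $0$ to $-|x|$ with duration $1$.
\end{prp}

From now on, $M_n$ denotes the labeled map of a uniform regular configuration, and $Q_n=Q(M_n)$.

\paragraph{The limiting pseudometric.}
View $\bs$ as a metric graph with edge lengths $x_e$, and let $\phi:[0,|x|]\to\bs$ follow its contour at unit speed. In analogy with \eqref{same}, write $s\simeq t$ if
\[
d_X(s,t)=0,\qquad\text{or}\qquad X_s=\underline X_s,\quad X_t=\underline X_t,\quad \phi(-X_s)=\phi(-X_t).
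\]
For $s\le t$, set
\[
\tilde d_W(s,t)=\tilde d_W(t,s)=W_s+W_t-2\max\Big(\min_{[s,t]}W,\ \min_{[0,s]\cup[t,1]}W\Big).
\]
Let $D^*$ be the largest pseudometric on $[0,1]$ that is at most $\tilde d_W$ and vanishes on $\simeq$. It is a measurable function of $(\bs,x,X,W)$, given by the usual infimum over finite chains. It is continuous because $D^*\le\tilde d_W$.

\paragraph{The planar cases.}
The same notation applies to two planar labeled maps. The first is a labeled tree, for which the core is a point and $C$ is the usual contour function. The second is a forest grafted on a cycle that bounds a hole, for which $\phi$ goes once around a circle. As $\tilde d_W(0,1)=0$, in both cases $D^*$ is simply the largest pseudometric below $\tilde d_W$ that vanishes on $\{d_X=0\}$.

\begin{thm}[{\cite{LG13}, \cite[Theorem 3]{Mie}; \cite[Equation (26) and Theorem 20]{BM17}}]\label{planar}
Consider either a uniform rooted labeled tree with $n$ edges, or a uniform labeled forest with $n$ edges grafted on a labeled cycle of length $l_n$, where $l_n/\sqrt{2n}\to L\in(0,\infty)$. Then $(C_{(n)},\Lambda_{(n)},D_n)$ converges in distribution to $(X,W,D^*)$. Here $W$ is continuous, and $X$ is respectively a normalized Brownian excursion or a first-passage bridge from $0$ to $-L$ with duration $1$.
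\end{thm}

\subsection{Tameness and the convergence of distances}

By Skorokhod's theorem, we may assume that the convergences in Proposition~\ref{enc} and Theorem~\ref{planar} hold almost surely. The next lemma applies to all three models, and uses only the convergence of the encodings.

\begin{lmm}\label{broken}
Almost surely, $\lim_{K\to\infty}\limsup_{n\to\infty}\|D_n^K-D^*\|_\infty=0$.
\end{lmm}

\begin{proof}
\emph{Lower bound.} Fix $K$, let $s_n\to s$ and $t_n\to t$, and take paths achieving $D_n^K(s_n,t_n)$. Each segment joins a corner $i$ to an iterated successor $j$. Its length is $\Lambda(i)-\Lambda(j)$, and $\Lambda(j)$ is the minimal label on the contour from $i$ to $j$. If the segment ends at $v_*$, we take for $j$ a fixed corner of minimal label, which only lowers this quantity.

Pass to a subsequence along which these at most $2K$ corners, divided by $N$, converge. The rescaled length of each segment is asymptotically at least the value of $\tilde d_W$ at its limiting ends. By \eqref{same}, two corners of the same vertex have limits related by $\simeq$. The triangle inequality for $D^*$ then gives $\liminf D_n^K(s_n,t_n)\ge D^*(s,t)$. By compactness and the continuity of $D^*$, we get $D_n^K\ge D^*-o(1)$ uniformly.

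\emph{Upper bound.} The function $D^+=\lim_K\limsup_nD_n^K$ is a pseudometric, and $D^+\le\tilde d_W$ by \eqref{wedge}. Let us check that it vanishes on $\simeq$.

Suppose first that $X>X_s=X_t$ on $(s,t)$, and fix a small $\delta>0$. Choose a level strictly between $X_s$ and $\min_{[s+\delta,t-\delta]}X$. For large $n$, an excursion of $C$ above the integer part of $\sigma$ times this level has its ends within $N\delta+1$ of $Ns$ and $Nt$. These ends are corners of the same vertex. Using \eqref{wedge} twice and letting $\delta\to0$, we get $D_n^4(s,t)\to0$. The local minima of $X$ are almost surely distinct, so any $[s,t]$ with $d_X(s,t)=0$ consists of at most two such excursions. Hence $d_X(s,t)=0$ implies $D_n^8(s,t)\to0$.

Suppose next that $X_s=\underline X_s=-y$. Take integers $0\le y_n\le|\ell_n|$ with $y_n/\sigma\to y$, and let $\tau_n$ be the hitting time of $-y_n$ by $C$, so that $v_{\tau_n}=u_{y_n}$. Then
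\begin{equation}\label{floor}
\text{every limit point $s'$ of $\tau_n/N$ satisfies $X_{s'}=\underline X_{s'}=-y$, hence $d_X(s,s')=0$.}
\end{equation}
By the previous case and \eqref{wedge}, $D_n^{10}(s,\tau_n/N)\to0$. If $\phi(y)=\phi(y')$, then $y$ and $y'$ are equal, or face each other across an inner edge, or lie at the same vertex of the scheme. In each case we can choose $y_n$ and $y'_n$ with $u_{y_n}=u_{y'_n}$. So $D^+$ vanishes on $\simeq$, and $D^+\le D^*$ by maximality.

Finally, this bound is uniform. Given $\eps$, take a finite grid such that $W$ oscillates by at most $\eps$ between consecutive points. Choose $K$ with $\limsup_nD_n^K\le D^*+\eps$ on pairs of grid points. Then \eqref{wedge} gives $D_n^{K+4}\le D^*+9\eps+o(1)$ uniformly on $[0,1]^2$.
\end{proof}

Since $\max(d^K-d)=\rho\,\|D_n^K-D_n\|_\infty$, the triangle inequality and Fatou's lemma give the following.

\begin{crl}\label{equiv}
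In each of the three models, the sequence of labeled maps is tame if and only if $\|D_n-D^*\|_\infty\to0$ in probability. In particular, the two planar sequences of Theorem~\ref{planar} are tame.
\end{crl}

\section{Tameness is a local property}\label{sec:loc}

\subsection{Pieces and their sides}

A \emph{piece} of a labeled map $M$ is a subtree $P$ made of a simple path $w_0,\dots,w_h$, its \emph{spine}, and of trees attached to $w_1,\dots,w_{h-1}$. We require that every edge of $M$ incident to a vertex of $P$ other than $w_0$ and $w_h$ belongs to $P$. The spine consists either of inner edges only, or of boundary edges only, oriented along the contour. We speak accordingly of an \emph{inner} or a \emph{boundary} piece.

Pieces are considered up to isomorphisms preserving the type, the oriented spine, the planar order and the label differences. The same piece can therefore occur in different labeled maps.

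The contour of $f_*$ runs along an inner piece during two intervals, and along a boundary piece during one. With each such interval $[i_0,i_1]$ we associate two sets of vertices,
\[
\Big\{v_i: i\in[i_0,i_1],\ \Lambda(i)=\min_{[i_0,i]}\Lambda\Big\}\qquad\text{and}\qquad
\Big\{v_i: i\in[i_0,i_1],\ \Lambda(i)=\min_{[i,i_1]}\Lambda\Big\}.
\]
These are the \emph{sides} of $P$. There are at most four of them, they depend only on $P$, and their union contains $w_0$ and $w_h$. By \eqref{wedge} and (B1), two vertices $u,v$ of the same side satisfy
\begin{equation}\label{side}
d^2(u,v)\le|\lambda(u)-\lambda(v)|+2\le d(u,v)+2 .
\end{equation}
A vertex of $P$ that lies on no side is \emph{interior}.

\begin{lmm}\label{shared}
Let $P$ be a piece of both $M$ and $M'$. Consider a path of $Q(M)$ that starts at an interior vertex of $P$ and meets no side before its last vertex. Then it is also a path of $Q(M')$, with the same decomposition into segments.
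\end{lmm}

\begin{proof}
Let $i$ be a corner of an interior vertex. It lies in one of the intervals $[i_0,i_1]$, and both $[i_0,i]$ and $[i,i_1]$ contain a label smaller than $\Lambda(i)$. An arc never passes over a corner whose label is smaller than those of both its ends, and labels decrease by at most one at each step. So the arc leaving $i$ and all arcs arriving at $i$ stay within $[i_0,i_1]$. They can thus be read from $P$ alone, together with the corners that they join. The claim follows by induction along the path.
\end{proof}

\subsection{From pieces to the whole map}

\begin{defn}
A piece is \emph{$(K,\eta)$-good} if it occurs in some $(K,\eta)$-tame labeled map.
\end{defn}

\begin{prp}\label{local}
Let $K,m,r,\Delta$ be positive integers and $0\le\eta\le r$. Let $M$ be a labeled map such that $Q(M)$ has diameter at most $\Delta$. Let $F_1,\dots,F_m$ be sets of vertices of $Q(M)$, with union $F$. Assume that
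\begin{itemize}
\item[(a)] $d^2\le d+r$ on each $F_j\times F_j$;
\item[(b)] every vertex outside $F$ belongs to a $(K,\eta)$-good piece whose sides are contained in $F$.
\end{itemize}
Then $M$ is $(K',\eta')$-tame, where
\[
K'=(2K+3)m+K\lceil\Delta/r\rceil,\qquad \eta'=9mr+\eta\lceil\Delta/r\rceil .
\]
\end{prp}

\begin{proof}
Set $U_j=\{u:d^K(u,F_j)\le2r\}$ and $U=\bigcup_jU_j$, so that $F\subseteq U$.

\emph{Step 1: near $F_j$.} Let $u,v\in U_j$, and take $u',v'\in F_j$ with $d^K(u,u')\le2r$ and $d^K(v,v')\le 2r$. By (a),
\begin{equation}\label{near}
d^{2K+2}(u,v)\le4r+d^2(u',v')\le5r+d(u',v')\le d(u,v)+9r .
\end{equation}

\emph{Step 2: away from $F$.} We claim that
\begin{equation}\label{far}
u\notin U\ \text{ and }\ d(u,v)\le r\quad\Longrightarrow\quad d^K(u,v)\le d(u,v)+\eta .
\end{equation}
By (b), $u$ is an interior vertex of a piece $P$ that also occurs in a $(K,\eta)$-tame map $M'$.

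Observe that a path of $Q(M')$ issued from $u$, with at most $K$ segments and length at most $2r$, meets no side of $P$. Otherwise, by Lemma~\ref{shared}, its part up to the first visit to a side would be a path of $Q(M)$, and would show that $u\in U$. By the same lemma, every such path is therefore a path of $Q(M)$.

Now follow a geodesic of $Q(M)$ from $u$ to $v$. Let $w$ be its first vertex on a side of $P$, or $w=v$ if there is none. The part from $u$ to $w$ is also a path of $Q(M')$. Since $M'$ is tame, $Q(M')$ contains a path from $u$ to $w$ with at most $K$ segments and length at most $d(u,w)+\eta\le2r$. By the observation, this path lies in $Q(M)$ and $w$ is not on a side. Hence $w=v$, which proves \eqref{far}.

\emph{Step 3: along a geodesic.} Fix a geodesic of $Q(M)$ between two arbitrary vertices, and travel along it by moves of two kinds, stopping when its end is reached.
\begin{itemize}
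\item If the current vertex lies in some $U_j$, jump to the last vertex of the geodesic in $U_j$, then advance by one edge. The set $U_j$ is never met again, so there are at most $m$ such moves. By \eqref{near}, each can be performed with $2K+3$ segments and an excess length of at most $9r$.
\item Otherwise, advance by $r$ edges. There are at most $\lceil\Delta/r\rceil$ such moves. By \eqref{far}, each can be performed with $K$ segments and an excess length of at most $\eta$.
\end{itemize}
Concatenating these paths proves the proposition.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

With probability tending to one, all long edges of $\bs_n$ have length at least $2$. Each long edge $e$ then carries two pieces of $M_n$, whose spines are the first $\lfloor\ell_e/2\rfloor$ and the last $\lfloor\ell_e/2\rfloor$ edges of the corresponding path of the core. We call them the \emph{halves}. The stretches of the contour left between the intervals of the halves are the \emph{gaps}. There are at most $2|E|$ halves and $4|E|$ gaps. The following is proved in Section~\ref{sec:comp}.

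\begin{prp}\label{halves}
For every $\eps>0$,
\[
\lim_{K\to\infty}\limsup_{n\to\infty}\P\big(\text{some half of $M_n$ is not $(K,\eps\rho)$-good}\big)=0 .
\]
Moreover, the largest number of corners in a gap is $o(n)$ in probability.
\end{prp}

\paragraph{Distances.}
We show that $(M_n)$ is tame. Fix $\eps\in(0,1)$ and $R\ge1$, and set
\[
r=\lceil\eps\rho\rceil,\qquad\Delta=\lceil R\rho\rceil,\qquad\eta=\eps^2\rho/R,\qquad m=12|E|+1 .
\]
For the sets $F_j$ we take the sides of the halves, the vertex sets of the gaps, and $\{v_*\}$. Every other vertex belongs to a half.

Sides satisfy (a) by \eqref{side}. By Propositions~\ref{enc} and~\ref{halves}, labels oscillate by $o(\rho)$ in probability on each gap. So, by \eqref{wedge}, the gaps satisfy (a) with probability tending to one. The diameter of $Q_n$ is at most $2(\max\Lambda-\min\Lambda)+2$, so it is at most $\Delta$ with high probability when $R$ is large. Once $R$ is fixed, (b) holds with high probability when $K$ is large, by Proposition~\ref{halves}.

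Since $\lceil\Delta/r\rceil\le3R/\eps$, Proposition~\ref{local} shows that, on these events and for large $n$, the map $M_n$ is $(K',(9m+4)\eps\rho)$-tame with $K'$ bounded in $n$. As $m$ is fixed and $\eps$ is arbitrary, $(M_n)$ is tame. By Corollary~\ref{equiv}, $\eps_n=\|D_n-D^*\|_\infty\to0$ in probability. Arguing along subsequences, we may assume that this holds almost surely.

Let $S=[0,1]/\{D^*=0\}$, with metric $D^*$ and projection $\pi$. Attach each $(V(Q_n),d/\rho)$ to $S$ by links of length $\eps_n+1/\rho$ between $v_{\lfloor Nt\rfloor}$ and $\pi(t)$, for $t\in[0,1]$. This embeds all these spaces isometrically in one compact space, in which
\begin{equation}\label{cont}
i_n/N\to t\quad\Longrightarrow\quad v_{i_n}\to\pi(t).
\end{equation}
In particular, $V(Q_n)\to S$ for the Hausdorff distance.

\paragraph{Area measure.}
Apart from $O(\sigma)$ vertices, namely $v_*$ and those of the core, the vertices of $Q_n$ correspond bijectively to the up-steps of $C$. There are $(i+C(i))/2=i/2+O(\sigma)$ up-steps before time $i$. So the measure with mass $1/n$ at $i/N$ for each up-step $i$ converges to Lebesgue measure on $[0,1]$. By \eqref{cont}, $\mu/n\to\pi_*\mathrm{Leb}$.

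\paragraph{Boundary marks and measures.}
For $0\le y\le|x|$, let $\beta(y)=\pi(\inf\{t:X_t=-y\})$. By \eqref{floor} and \eqref{cont},
\begin{equation}\label{contb}
y_n/\sigma\to y\quad\Longrightarrow\quad u_{y_n}\to\beta(y).
\end{equation}
Let $Y^i\subseteq[0,|x|]$ be the union of the closed intervals during which $\phi$ follows an edge of $\hh_i$. It is a single point if $\hh_i$ is small.

If $l^i_n\ge1$, let $Y_n^i$ be the set of indices $y$ such that the core edge from $u_y$ to $u_{y+1}$ bounds $\hh_i$. Put $\xi_y=\lambda(u_{y+1})-\lambda(u_y)$. These are single increments of $\Lambda$, so $\max_y|\xi_y|=o(\rho)$. By (B2), each $y\in Y^i_n$ accounts for $\xi_y+2$ corners of the face $\hh_i$ of $Q_n$, all within distance $\xi_y+2$ of $u_y$. Sums of $\xi_y$ over intervals telescope and are $O(\rho)=o(\sigma)$. Therefore
\[
\frac1{2\sigma}\sum_{y\in Y_n^i}(\xi_y+2)\,\delta_{y/\sigma}\longrightarrow\mathrm{Leb}|_{Y^i},
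\]
while $Y_n^i/\sigma\to Y^i$ for the Hausdorff distance. By \eqref{contb},
\[
V(\hh_i)\to\beta(Y^i)\qquad\text{and}\qquad \nu^i/(2\sigma)\to\beta_*\mathrm{Leb}|_{Y^i}.
\]
The same limits hold along the values of $n$ for which $l_n^i=0$. Indeed, $\hh_i$ is then a core vertex $u_{y_n}$ with $y_n/\sigma$ tending to the point $Y^i$, and its rescaled mass vanishes.

\paragraph{Conclusion.}
We have shown that $\Omega_n(Q_n)$ converges to
\[
\mathsf S^{[g]}_{\bL}=\Big(S,\ D^*,\ (\beta(Y^i))_{i\le k},\ \pi_*\mathrm{Leb},\ (\beta_*\mathrm{Leb}|_{Y^i})_{i\le k}\Big).
\]
This space is a function of $(\bs,x,X,W)$, so its law depends only on $g$ and $\bL$. \qed

\section{Comparison of the pieces with planar maps}\label{sec:comp}

\subsection{Random walk estimates}

Let $p_h$ be the law of a sum of $h$ independent uniform variables in $\{-1,0,1\}$. Let $p'_h$ be the law of a sum of $h$ independent variables equal to $j\ge-1$ with probability $2^{-j-2}$. These steps are centered, with variances $2/3$ and $2$. We use them for increments along inner and boundary edges, respectively. A sequence of $h$ boundary increments with sum $j$ has probability $4^{-h}2^{-j}$, so conditioning on the sum gives the uniform law.

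Let $q_y(t)$ be the probability that simple random walk first hits $-y$ at time $t$. It equals $y/t$ times the probability of being at $-y$ at time $t$. There are $3^a2^tq_y(t)$ labeled forests with $y$ trees, $a$ edges and root labels $0$, where $t=2a+y$. Writing $\lesssim$ for inequality up to a constant factor, we have the classical bounds
\begin{equation}\label{upper}
p_h(j),\ p'_h(j)\lesssim(1+h)^{-1/2},\qquad q_y(t)\lesssim y\,t^{-3/2}e^{-cy^2/t}\lesssim y^{-2},
\end{equation}
for some $c>0$. By the local limit theorem \cite[Chapter VII]{Pet}, for large $n$,
\begin{equation}\label{lower}
p_h(j),\ p'_h(j)\gtrsim1/\rho,\qquad q_y(t)\gtrsim1/n,
\end{equation}
provided $h/\sigma$, $y/\sigma$ and $t/n$ stay in a compact subset of $(0,\infty)$, $j/\rho$ stays bounded, and $t-y$ is even.

\subsection{Proof of Proposition~\ref{halves}}

Let $\mathcal E_R$ be the event that $\sigma/R\le\ell_e\le R\sigma$ for all long edges and that $\max\Lambda-\min\Lambda\le R\rho$. By Proposition~\ref{enc}, it is enough to work on $\mathcal E_R$ for fixed $R$. Constants may now depend on $R$.

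Let $\mathcal F_n$ record the scheme, the lengths, and the labels at the vertices of the scheme. Given $\mathcal F_n$, the forest is uniform. Independently, the labels along the edges $e$ are independent random walk bridges, whose total increments we call $\delta_e$.

\paragraph{Comparison with a free piece.}
Let $\F_h$ be the law of the piece of a given type, with spine length $h$, built as follows. The increments along the spine are independent, with the step law of that type. The trees are independent critical geometric Galton--Watson trees with uniform labels. There are $y=2(h-1)$ trees in the inner case and $y=h-1$ in the boundary case. For a piece $P$, let $t$ be $y$ plus twice the number of edges in these trees, and let $j=\lambda(w_h)-\lambda(w_0)$.

Let $P_n$ be one of the halves of a long edge $e$, and $h=\lfloor\ell_e/2\rfloor$. The trees of the forest are exchangeable, and so are the increments along $e$. Hence
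\[
\P(P_n=P\mid\mathcal F_n)=\F_h(P)\,\frac{q_{|\ell|-y}(N-t)}{q_{|\ell|}(N)}\,\frac{p_{\ell_e-h}(\delta_e-j)}{p_{\ell_e}(\delta_e)},
\]
with $p'$ in place of $p$ for a boundary edge. Since $y\le|\ell|/2$ and $h\le\ell_e/2$, the bounds \eqref{upper} and \eqref{lower} give
\begin{equation}\label{dom}
\P(P_n=P,\ \mathcal E_R\mid\mathcal F_n)\lesssim\F_h(P).
\end{equation}
Call a piece \emph{bad} if it is not $(K,\eps\rho)$-good. By definition, no labeled map containing a bad piece is $(K,\eps\rho)$-tame. We now bound the $\F_h$-mass of the bad pieces that can occur on $\mathcal E_R$, uniformly in $h$.

\paragraph{Inner pieces.}
An inner piece of $M_n$ has some number $a\le n$ of edges, and
\[
\F_h(P)=2^{-2(a-h)-2(h-1)}\,3^{-a}=4\cdot12^{-a}.
\]
There are $z_n=3^n\binom{2n}n$ rooted labeled trees with $n$ edges and a marked vertex. Root $P$ at $w_0$, and graft at $w_h$ any such marked tree with $n-a$ edges. The result is a marked tree with $n$ edges in which $P$ is a piece. For fixed $h$, this operation is injective, because $w_h$ is the ancestor at height $h$ of the marked vertex. Since $12^{-n}z_n$ is decreasing, we get
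\[
\sum_{P\text{ bad},\ a\le n}\F_h(P)\le4\sum_{P\text{ bad},\ a\le n}\frac{z_{n-a}}{z_n}\le4\,\P\big(T_n\text{ is not $(K,\eps\rho)$-tame}\big),
\]
where $T_n$ is a uniform rooted labeled tree with $n$ edges.

\paragraph{Boundary pieces.}
These occur only if $\|\bL\|>0$. On $\mathcal E_R$ they satisfy $t\le N$ and $|j|\le R\rho$. Let $T'_n$ be a uniform labeled forest with $2n$ edges grafted on a labeled cycle of length $l'=2\|\bl_n\|$. It has $2N$ corners, and $h\le l'/4$. The probability that $P$ is the piece carried by the first $h$ edges of the cycle is
\[
\F_h(P)\,\frac{q_{l'-y}(2N-t)}{q_{l'}(2N)}\,\frac{p'_{l'-h}(-j)}{p'_{l'}(0)}\gtrsim\F_h(P),
\]
again by \eqref{upper} and \eqref{lower}. Therefore
\[
\sum_{P\text{ bad},\ t\le N,\ |j|\le R\rho}\F_h(P)\lesssim\P\big(T'_n\text{ is not $(K,\eps\rho)$-tame}\big).
\]
Both $(T_n)$ and $(T'_n)$ are tame by Corollary~\ref{equiv}. Together with \eqref{dom}, this proves the first assertion.

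\paragraph{Gaps.}
A gap lies at a vertex of the scheme, at the middle of a long edge, or around a small hole. It runs around $y$ cyclically consecutive trees, whose positions are determined by $\mathcal F_n$. Moreover, $y\le2+\max\{l^i_n:L^i=0\}=o(\sigma)$. As for \eqref{dom}, the conditional probability that $\mathcal E_R$ holds and that these trees have $t$ corners in total is $\lesssim q_y(t)$. By \eqref{upper}, $\sum_{t>\eps n}q_y(t)\lesssim y/\sqrt{\eps n}\to0$. This proves the second assertion. \qed

\appendix
\section{Scaling limit of the configurations}\label{app}

We prove Proposition~\ref{enc}. Allowing zero lengths lets us use trivalent schemes only, and treat vertex holes and small faces together.

\subsection{Every labeled map comes from a configuration}

Start from a labeled map, and repeatedly remove the leaves that are not holes. Replace each vertex hole by a loop of length $0$, hanging in $f_*$ from an edge of length $0$. Erase the vertices of degree $2$, adding up the lengths. Some vertex remains because $2g+k\ge2$.

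At a vertex of degree at least $4$, choose a corner, taking a corner of a hole if there is one. Pull the two half-edges of this corner away along a new edge of length $0$. Two corners of holes are never adjacent around a vertex, so the new edge is inner. Iterating, we reach a scheme. Thus every labeled map arises from some configuration by contracting the edges of length $0$.

If $M$ arises from a regular configuration, the procedure involves no choice, and $M$ determines this configuration up to the root of the scheme. So exactly $2|E|/|\Aut(M)|$ regular configurations give $M$. The other labeled maps have total weight at most the number of nonregular configurations. For the first claim of the proposition, it therefore suffices to show that the proportion of nonregular configurations tends to $0$.

\subsection{Counting configurations}

Fix a scheme $\bs$. Contracting its holes gives a one-face map of genus $g$ with edge set $I$. Choose a spanning tree of this map, and let $J\subseteq I$ be the set of the $2g$ remaining edges.

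Given $\ell$, let $\P_\ell$ be the law of independent random walk bridges from $0$ to $0$ around the holes and independent random walks along the edges of $I\setminus J$. These determine the label difference $\delta_e$ between the ends of each $e\in J$. Whenever it is possible, we complete the labels with independent bridges along the edges of $J$.

With independent increments on all edges, each admissible labeling of the core has probability $3^{-\sum_I\ell_e}4^{-\|\bl_n\|}$. The probability of being admissible is $\prod_ip'_{l_n^i}(0)\cdot\E_\ell\big[\prod_{e\in J}p_{\ell_e}(\delta_e)\big]$. There are $3^{n-\sum_I\ell_e}2^Nq_{|\ell|}(N)$ forests. So the number of configurations with given $(\bs,\ell)$ is, up to a factor that does not depend on $(\bs,\ell)$,
\[
w_n(\bs,\ell)=\sigma^{2+g}\,q_{|\ell|}(N)\,\E_\ell\Big[\prod_{e\in J}p_{\ell_e}(\delta_e)\Big].
\]
Given $(\bs,\ell)$, the labels of the core have law $\P_\ell$ weighted by $\prod_{e\in J}p_{\ell_e}(\delta_e)$.

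As $N\sim\sigma^2$, the bounds \eqref{upper} give $\sigma^2q_{|\ell|}(N)\lesssim e^{-|\ell|/\sigma}$, and then
\begin{equation}\label{major}
w_n(\bs,\ell)\lesssim\prod_{e\in I}f\Big(\frac{\ell_e+1}\sigma\Big),\qquad f(u)=(1+u^{-1/2})\,e^{-u}.
\end{equation}
The function $f$ is decreasing and integrable on $(0,\infty)$.

Let $m_i\ge1$ be the number of edges of $\bs$ around $\hh_i$. There are at most $(l_n^i+1)^{m_i-1}$ choices for their lengths. Moreover, $|I|+\sum_i(m_i-1)=|E|-k$ is a number $\kappa$ that does not depend on $\bs$. Summing \eqref{major} yields
\begin{equation}\label{power}
\sigma^{-\kappa}\sum_\ell w_n(\bs,\ell)\lesssim\prod_{i=1}^k\Big(\frac{l_n^i+1}\sigma\Big)^{m_i-1}.
\end{equation}
This tends to $0$ unless every small hole is bounded by a single loop.

\subsection{Passing to the limit}

Now let $\bs$ be a scheme in which all small holes are loops. Such schemes exist: put loops on the leaves of a genus $g$ one-face map with $k$ leaves and all other vertices of degree $3$.

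There are $\kappa$ free lengths, those of the inner edges and of all edges but one around each large hole. Writing them as $\ell_e=\lfloor\sigma x_e\rfloor$ turns $\sigma^{-\kappa}\sum_\ell$ into an integral $\int\mathrm dx$. Define the remaining $x_e$ by requiring that the lengths around $\hh_i$ add up to $L^i$. The boundary coordinates are bounded, so \eqref{major} provides the integrable majorant $\prod_{e\in I}f(x_e)$.

For almost every $x$, one of two cases occurs. Either some $x_e$ is negative, and then $x$ does not contribute for large $n$. Or $x_e>0$ for all long edges, and then $\ell$ is regular for large $n$. By dominated convergence, nonregular lengths contribute $o(1)$.

Fix $x$ in the second case. Let $\zeta_n(y)=\lambda(u_{\sigma y})/\rho$, linearly interpolated. Note that $\rho^2=2\sigma/3$. By Donsker's theorem for walks and for bridges \cite{Lig}, $\zeta_n$ under $\P_\ell$ converges to a continuous process $\zeta$ on $[0,|x|]$. Its law $\P_x$ is obtained by reading along the contour the following labels:
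\begin{itemize}
\item Brownian motions along the edges of $I\setminus J$;
\item Brownian bridges multiplied by $\sqrt3$ around the large holes;
\item Brownian bridges between the resulting end values along the edges of $J$.
\end{itemize}
The loops of small holes disappear, since labels vary along them by $O((l_n^i)^{1/2})=o(\rho)$ in probability.

Let $\gamma_u$ be the centered Gaussian density with variance $u$. By the local limit theorem,
\[
\sigma^2q_{|\ell|}(N)\to\sqrt{2/\pi}\,|x|\,e^{-|x|^2/2},\qquad
\sup_j\big|\rho\,p_{\ell_e}(j)-\gamma_{x_e}(j/\rho)\big|\to0\quad(e\in J).
\]
By dominated convergence, the left-hand side of \eqref{power} has a finite positive limit for these schemes. This shows that nonregular configurations are negligible. Inserting a bounded continuous test function in the same integral shows that $(\bs_n,\ell_n/\sigma,\zeta_n)$ converges in distribution to $(\bs,x,\zeta)$, with law proportional to
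\[
|x|\,e^{-|x|^2/2}\prod_{e\in J}\gamma_{x_e}(\delta_e)\ \mathrm dx\ \P_x(\mathrm d\zeta)
\]
on the union of these schemes. This law depends only on $g$ and $\bL$.

It remains to add the forest, which is uniform and independent of $\zeta_n$ given $(\bs_n,\ell_n)$. Let $\Lambda^0_{(n)}$ be its rescaled label process, with all roots labeled $0$. We use the invariance principle for uniform labeled forests \cite[Corollary 16]{Bet10}. It states that, when $|\ell|/\sigma\to|x|>0$ and $N/2n\to1$, the pair $(C_{(n)},\Lambda^0_{(n)})$ converges in distribution to $(X,Z)$. Here $X$ is a first-passage bridge from $0$ to $-|x|$ with duration $1$, and $Z$ is the head of the Brownian snake driven by $X-\underline X$.

At times that are multiples of $1/N$, we have $\Lambda_{(n)}=\Lambda^0_{(n)}+\zeta_n(-\underline C_{(n)})$. The convergence in Proposition~\ref{enc} follows, with $W_t=Z_t+\zeta(-\underline X_t)$. \qed

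\begin{thebibliography}{BDG04}

\bibitem[BDG04]{BDG} J.~Bouttier, P.~Di~Francesco and E.~Guitter. Planar maps as labeled mobiles. \emph{Electron. J. Combin.} 11, Research Paper 69, 2004.

\bibitem[Bet10]{Bet10} J.~Bettinelli. Scaling limits for random quadrangulations of positive genus. \emph{Electron. J. Probab.} 15:1594--1644, 2010.

\bibitem[Bet16]{Bet16} J.~Bettinelli. Geodesics in Brownian surfaces (Brownian maps). \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 52:612--646, 2016.

\bibitem[BG12]{BG} J.~Bouttier and E.~Guitter. Planar maps and continued fractions. \emph{Comm. Math. Phys.} 309:623--662, 2012.

\bibitem[BM17]{BM17} J.~Bettinelli and G.~Miermont. Compact Brownian surfaces I. Brownian disks. \emph{Probab. Theory Related Fields} 167:555--614, 2017.

\bibitem[BM26]{BM26} J.~Bettinelli and G.~Miermont. \emph{Compact Brownian surfaces II. Orientable surfaces}. Mem. Eur. Math. Soc. 27, 2026. Numbering follows arXiv:2212.12511.

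\bibitem[Cha09]{Cha} G.~Chapuy. Asymptotic enumeration of constellations and related families of maps on orientable surfaces. \emph{Combin. Probab. Comput.} 18:477--516, 2009.

\bibitem[CMS09]{CMS} G.~Chapuy, M.~Marcus and G.~Schaeffer. A bijection for rooted maps on orientable surfaces. \emph{SIAM J. Discrete Math.} 23:1587--1611, 2009.

\bibitem[CS04]{CS} P.~Chassaing and G.~Schaeffer. Random planar lattices and integrated superBrownian excursion. \emph{Probab. Theory Related Fields} 128:161--212, 2004.

\bibitem[LG07]{LG07} J.-F.~Le~Gall. The topological structure of scaling limits of large planar maps. \emph{Invent. Math.} 169:621--670, 2007.

\bibitem[LG13]{LG13} J.-F.~Le~Gall. Uniqueness and universality of the Brownian map. \emph{Ann. Probab.} 41:2880--2960, 2013.

\bibitem[LGM24]{LGMD} J.-F.~Le~Gall and A.~Metz-Donnadieu. Drilling holes in the Brownian disk: the Brownian annulus. arXiv:2407.13544, 2024.

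\bibitem[Lig68]{Lig} T.~M.~Liggett. An invariance principle for conditioned sums of independent random variables. \emph{J. Math. Mech.} 18:559--570, 1968.

\bibitem[Mie13]{Mie} G.~Miermont. The Brownian map is the scaling limit of uniform random plane quadrangulations. \emph{Acta Math.} 210:319--401, 2013.

\bibitem[MM06]{MM} J.-F.~Marckert and A.~Mokkadem. Limit of normalized quadrangulations: the Brownian map. \emph{Ann. Probab.} 34:2144--2202, 2006.

\bibitem[Pet75]{Pet} V.~V.~Petrov. \emph{Sums of independent random variables}. Springer, 1975.

\end{thebibliography}
\end{document}
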